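\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,stmaryrd}
\usepackage[margin=0.9in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\def\e{\varepsilon}
\def\hp{\hat p}
\def\hq{\hat q}
\def\m{\mathbf M}
\def\cc{\mathcal C}
\def\li{\mathcal L}
\def\pk{\mathbf P}
\def\R{\mathbb R}
\def\ls{\lesssim}
\def\la{\lessapprox}
\def\ud{\,\mathrm d}
\def\sN{\mathsf N}
\def\sR{\mathsf R}
\def\sY{\mathsf Y}
\def\sd{\mathsf b}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\newcommand{\wn}[1]{\llbracket #1\rrbracket}

\begin{document}

\title{Sharp Threshold for the Hilbert Expansion of the\\ Relativistic Vlasov-Maxwell-Landau System}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

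\begin{abstract}
We consider an electron-positron plasma with Knudsen number $\e$ and Debye length $\delta=\e^\alpha$. Solutions of the relativistic Landau equation are exact field-free states of this plasma. We prove that their Hilbert expansion is nonlinearly unstable for every $\alpha>\frac32$. It suffices that the Euler flow has shear at one point where it is at rest, with temperature outside a discrete set. A magnetic seed of size $\e^N$, with $N$ arbitrarily large, then grows in a time $o(1)$ to a fixed power of $\e$, whose exponent tends to $\frac12$ as $\alpha\downarrow\frac32$. The threshold is sharp: for $0\le\alpha\leq\frac32$ the expansion is valid around every smooth non-vacuum Euler flow. The main step is a sharp growth estimate for the collisional Weibel instability on a moving, inhomogeneous background.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Relativistic Vlasov-Maxwell-Landau System}

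A hot electron-positron plasma is described by two densities $F_\pm(t,x,p)$, $(x,p)\in\mathbb T^3\times\R^3$, and by the electromagnetic field $(E,B)$. Put $F=\frac12(F_++F_-)$, $G=\frac12(F_+-F_-)$, $p^0=\sqrt{1+|p|^2}$ and $\hp=p/p^0$. The equations are
\begin{align}
&\partial_tF_\pm+\hp\cdot\nabla_xF_\pm\pm\frac1\delta(E+\hp\times B)\cdot\nabla_pF_\pm=\frac1\e\cc[F_\pm,F],\label{vml}\\
&\partial_tE-\nabla\times B=-\frac1\delta\int\hp G\ud p,\quad \partial_tB+\nabla\times E=0,\quad \nabla\cdot E=\frac1\delta\int G\ud p,\quad\nabla\cdot B=0.\label{max}
\end{align}
Here $\e$ is the mean free path and $\delta$ is the Debye length, both divided by the macroscopic length. The Landau operator models weakly coupled plasmas, in which $\delta\ll\e$.

For $G=0$ and $E=B=0$ the system reduces, whatever $\delta$ is, to the relativistic Landau equation
\begin{align}\label{lan}
\partial_tF+\hp\cdot\nabla_xF=\e^{-1}\cc[F,F].
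\end{align}
Ouyang-Wu-Xiao \cite{OWX1} justified the Hilbert expansion of \eqref{lan} around small Euler flows, and named the two-species system with Maxwell's equations as the next problem. We determine for which $\delta$ the expansion survives in that system.

\subsection{Collision Operator}

With $\lambda=p^0q^0-p\cdot q$, the collision kernel is (see \cite{SG,ST})
\begin{align*}
\Phi(p,q)=\frac{\lambda^2}{p^0q^0(\lambda^2-1)^{3/2}}\Big\{(\lambda^2-1)I-(p-q)\otimes(p-q)+(\lambda-1)(p\otimes q+q\otimes p)\Big\},
\end{align*}
and
\begin{align*}
\cc[F,G]=\nabla_p\cdot(\sigma_G\nabla_pF-b_GF),\qquad \sigma_G=\int\Phi G\ud q,\qquad b_G=\int\Phi\nabla_qG\ud q .
\end{align*}
We have $\Phi(\hp-\hq)=0$. Hence $\int\psi\,(\cc[F,G]+\cc[G,F])\ud p=0$ for $\psi=(1,p,p^0)$.

\subsection{Hilbert Expansion}

For $Z=(n,V,\beta)$ with $n,\beta>0$ and $|V|<1$, let $\m$ be the multiple of $e^{-\beta(p^0-V\cdot p)}$ with $\int\m\ud p=n$. The relativistic Euler equations are
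\begin{align}\label{eul}
\int\psi\,(\partial_t+\hp\cdot\nabla_x)\m\ud p=0 .
\end{align}
Throughout, $Z$ is a smooth solution on $[0,T]\times\mathbb T^3$, of any size. Define
\begin{align*}
\li_ef=-\cc[f,\m]-\cc[\m,f],\qquad\li_og=-\cc[g,\m].
\end{align*}
These act on the parts of a perturbation that are even and odd in the charge. The Hilbert expansion is $F^{[N]}=\sum_{j=0}^N\e^jF_j$, where $F_0=\m$ and
\begin{align}\label{hil}
\li_eF_{j+1}=-(\partial_t+\hp\cdot\nabla_x)F_j+\sum_{i=1}^{j}\cc[F_i,F_{j+1-i}].
\end{align}
We fix one such sequence, as constructed in Proposition \ref{coef}. Then $F_\pm=F^{[N]}$, $E=B=0$ solves \eqref{vml}--\eqref{max} up to an error $O(\e^N)$, for every $\delta$.

\subsection{Notation and Convention}

Let $L=|\log\e|$. We write $a\ls b$ if $a\le Cb$ with $C$ independent of $\e$, and $a\la b$ if $a\le C_\iota\e^{-\iota}b$ for every $\iota>0$. The letter $\theta$ denotes a positive exponent, depending only on $\alpha$, which may decrease from line to line.

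A small constant $\beta_1>0$, depending on the range of $Z$, is fixed in Section \ref{S2}. Our weight is
\begin{align}\label{mu}
\mu=\m+(\e\delta)^2e^{-\beta_1p^0}.
\end{align}
Set $(f,g)=\int fg\mu^{-1}\ud p$ and $\langle f,g\rangle=\int(f,g)\ud x$. Let $|f|_0^2=(f,\bar f)$ and $|f|_1=|f|_0+|\nabla_pf|_0$, and let $|\cdot|_{-1}$ be the norm dual to $|\cdot|_1$. The norm $\|f\|_{m,j}$ is the sum of the spatial $L^2$ norms of $|\nabla_x^if|_j$ for $i\le m$. For functions independent of $p$, $\|\cdot\|_m$ is the $H^m$ norm.

Let $\pk_e$ and $\pk_o$ be the $(\cdot,\cdot)$-orthogonal projections onto $\mu\operatorname{span}\psi$ and $\R\mu$. We write $f^\perp=f-\pk_ef$ for the even unknown and $g^\perp=g-\pk_og$ for the odd one.

By a solution of \eqref{vml}--\eqref{max} we mean one with
\[
e^{\beta_1p^0/2}F_\pm\in C_tH^2_xL^2_p\cap L^2_tH^2_xH^1_p,\qquad (E,B)\in C_tH^2_x .
\]
Its distance to the expansion is
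\begin{align*}
d_N(t)=\sum_\pm\big\|e^{\beta_1p^0/2}(F_\pm-F^{[N]})(t)\big\|_{H^2_xL^2_p}+\|(E,B)(t)\|_{H^2}.
\end{align*}

\subsection{Main Results}

Let $\Sigma$ be the shear of the flow at $(t,x)=(0,0)$, that is, the traceless symmetric part of $\nabla_xV(0,0)$.

\begin{theorem}[Breakdown]\label{T1}
There is a set $\mathcal B\subset(0,\infty)$, with finitely many points in each bounded interval, such that the following holds. Assume
\begin{align}\label{hyp}
V(0,0)=0,\qquad\Sigma\neq0,\qquad\beta(0,0)\notin\mathcal B .
\end{align}
Let $\delta=\e^\alpha$ with $\alpha>\frac32$, and put $\nu=\e^{\alpha-3/2}$. Let $A\in C_c^\infty(\R^3;\R^3)$ lie outside a certain proper linear subspace, let $N$ be large enough, and let $\e$ be small enough. Then the data
\begin{align}\label{data}
F_\pm(0)=F^{[N]}(0)+\e^{N+1}e^{-\beta_1p^0},\qquad E(0)=0,\qquad B(0,x)=\e^{2N}(\nabla\times A)\Big(\frac x{\e\nu}\Big)
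\end{align}
satisfy $d_N(0)\le\e^N$. They generate a unique solution on an interval $[0,t_\e]$ with $t_\e\simeq\nu|\log\e|$. This solution has $F_\pm\ge0$ and
\begin{align}\label{low}
\|B(t_\e)\|_{L^\infty}\geq\e^{1/2}\nu^{4/3}.
\end{align}
\end{theorem}

\begin{theorem}[Sharpness]\label{T2}
For every smooth Euler flow on $[0,T]\times\mathbb T^3$ there is $N_0$ with the following property. Let $N\ge N_0$, let $\e$ be small enough, and let $\e^{3/2}\le\delta\le1$. If the data satisfy the two divergence constraints, $F_\pm(0)\ge0$ and $d_N(0)\le\e^N$, then there is a unique solution on $[0,T]$. It has $F_\pm\geq0$ and $\sup_{[0,T]}d_N\le\e^{N/2}$.
\end{theorem}

\begin{remark}
The bound \eqref{low} does not depend on $N$. Thus, under \eqref{hyp}, the expansion is stable to all orders exactly when $\alpha\le\frac32$. For $\frac32<\alpha<\frac{15}8$ the right side of \eqref{low} is much larger than $\e$, so even the $O(\e)$ convergence rate fails. In terms of the dimensional mean free path $\ell$ and Debye length $\lambda_D$, the threshold is the macroscopic length $\ell^3/\lambda_D^2$, which is far larger than $\ell$.
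\end{remark}

\begin{remark}
Flows arbitrarily close to a constant state can satisfy \eqref{hyp}. The perturbation is supported in a shrinking neighborhood of one event, so $V(0,0)=0$ only says that the data are posed in the rest frame of the fluid at that event. All sufficiently high temperatures are allowed.
\end{remark}

\begin{remark}
We do not know whether $\mathcal B$ is empty, and we do not claim that the exponent $\frac43$ is optimal. Theorem \ref{T1} does not exclude convergence to the Euler flow at a slower rate.
\end{remark}

\subsection{Background and Literature Review}

For the Boltzmann equation, the Hilbert expansion was justified by Caflisch \cite{Caf} and Guo-Jang-Jiang \cite{GJJ}, and in the relativistic case by Speck-Strain \cite{SS}.

For charged particles, Euler-Maxwell limits were obtained by Guo-Xiao \cite{GX} and Duan-Yang-Yu \cite{DYY} for Boltzmann collisions. Ouyang-Wu-Xiao \cite{OWX2} and Lei-Liu-Xiao-Zhao \cite{LLXZ} treated Coulomb collisions. Wang-Xiong-Zhang \cite{WXZ} recently included the Newtonian limit. These works keep the Debye length fixed.

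Scalings with a singular Lorentz force were studied formally by Jang-Masmoudi \cite{JM}. Rigorous limits near a global Maxwellian, in incompressible regimes, are given in \cite{AS,LJ}.

The instability of anisotropic plasmas goes back to Weibel \cite{We}. Physicists know that the small anisotropy produced by a flow can trigger it; see Zhou et al.\ \cite{Zh} and Bott-Cowley-Schekochihin \cite{BCS}. The mechanism of Theorem \ref{T1}, and the scales in it, come from that literature.

Mathematical results on nonlinear kinetic instability, such as Guo-Strauss \cite{GS}, Lin-Strauss \cite{LS} and Han-Kwan-Nguyen \cite{HN}, start from a fixed unstable steady state of a collisionless equation. Here the background moves, is not homogeneous, and tends to a local equilibrium. To our knowledge, Theorem \ref{T1} is the first rigorous result on the electromagnetic instability of a Hilbert expansion.

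\subsection{Difficulties and Upshots}

In the energy estimate, the terms of size $\delta^{-1}$ that contain $\m$ cancel against Maxwell's equations. What remains is
\begin{align}\label{bad}
\e\delta^{-1}\big\langle(E+\hp\times B)\cdot\nabla_pF_1,g\big\rangle .
\end{align}
Cauchy's inequality and the collisional dissipation bound its effect by the growth rate $\e^3\delta^{-2}=\nu^{-2}$. This gives Theorem \ref{T2}.

For $\nu\ll1$ the true rate is only $\gamma_*\nu^{-1}$, with $\gamma_*$ a constant, and it is attained at wavelength $\e\nu$. Passing from linear to nonlinear instability requires an upper bound that matches the growth (compare \cite{GS,Gre}). We must therefore bound \eqref{bad} sharply at all frequencies, including those of light waves, which are hardly damped. For frozen coefficients we do this in the Fourier-Laplace variables. A multiplier identity shows that fast waves extract almost no energy. For slow waves we compute the current with Airy-type test functions, familiar from the theory of collisional resonance broadening \cite{SO}.

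The coefficients cannot be frozen directly. The flow velocity changes by about $\nu$ during the growth, which causes a Doppler shift of order $\e^{-1}$. Near the threshold this is far larger than the growth rate. Lagrangian coordinates and a finite-rank change of unknown remove the shift, but they lose a derivative. We therefore split the solution at a frequency where both errors are small. The low part is treated in Lagrangian coordinates and the high part in Eulerian ones.

Finally, derivatives of $\log\m$ grow like $p^0$, which was the main difficulty in \cite{OWX1}. The weight \eqref{mu}, a one-function variant of the decomposition in \cite{Caf}, reduces this growth to $|\log\e|$.

\subsection{Organization of This Paper}

Section \ref{S2} treats the collision operator and Section \ref{S3} the energy estimates. Section \ref{S4} introduces the Weibel symbol and the rescaled problem. Section \ref{S5} supplies macroscopic dissipation, and Section \ref{S6} the sharp growth estimate. The theorems are proved in Section \ref{S7}. The appendix constructs the $F_j$ and the set $\mathcal B$.

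\section{Preliminaries}\label{S2}

In Sections \ref{S2} and \ref{S3}, $Z$ takes values in a compact set and $\e^C\le\delta\le1$.

\begin{lemma}\label{ker}
For $\xi\in\R^3$,
\begin{align*}
\tfrac12|\xi\times(\hp-\hq)|^2\le\Phi\xi\cdot\xi\le\Big(3+\frac{2q^0}{|p-q|}\Big)|\xi|^2 .
\end{align*}
\end{lemma}

\begin{proof}
The matrix in braces in $\Phi$, divided by $\lambda^2-1$, is the spatial block of the Minkowski projection onto the plane orthogonal to $(p^0,p)$ and $(q^0,q)$. Let $\Pi$ be the Euclidean projection onto $(\hp-\hq)^\perp$ and $y=\Pi\hp=\Pi\hq$. The plane consists of the vectors $(y\cdot\xi,\xi)$ with $\xi=\Pi\xi$, so
\[
\Phi=\frac{\lambda}{\sqrt{\lambda^2-1}}\,(1-\hp\cdot\hq)\Big(\Pi+\frac{y\otimes y}{1-|y|^2}\Big).
\]
Now use $\frac12|\hp-\hq|^2\le1-\hp\cdot\hq\le2(1-|y|^2)$ and
\begin{equation}\label{lam}
\lambda^2-1\geq2(\lambda-1)=|p-q|^2-(p^0-q^0)^2\geq\frac{4|p-q|^2}{(p^0+q^0)^2}.\qedhere
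\end{equation}
\end{proof}

We quote two identities of Strain-Guo \cite{SG} (see also \cite[Section 2.1]{ST}). With an absolute constant $C_*$,
\begin{align}\label{div}
\nabla_q\cdot\Phi=\frac{2\lambda^2(\lambda p-q)}{p^0q^0(\lambda^2-1)^{3/2}},\qquad
-\nabla_p\cdot b_G=4\int\frac{\lambda G(q)\ud q}{p^0q^0\sqrt{\lambda^2-1}}+\frac{C_*}{p^0}G .
\end{align}
Put $\sigma=\sigma_\m$ and $Q=-\log\m$. By Lemma \ref{ker}, $\sigma$ is bounded and uniformly elliptic. Since $\Phi\nabla Q(p)=\Phi\nabla Q(q)$,
\begin{align}\label{forms}
\cc[f,\m]=\nabla_p\cdot\big(\sigma(\nabla f+f\nabla Q)\big),\qquad
\cc[\m,f]=-\nabla_p\cdot\Big(\m\int\Phi\,(\nabla f+f\nabla Q)(q)\ud q\Big).
\end{align}
By \eqref{div}, as $|p|\to\infty$,
\[
\sigma\nabla Q=2\hp\int\frac{\m}{q^0}\ud q+o(1),\qquad\nabla\cdot(\sigma\nabla Q)=o(1).
\]
We can thus fix $\beta_1$ so small that $\m\ls e^{-2\beta_1p^0}$, and $\sigma(2\nabla Q-\beta_1\hp)\cdot\hp\geq c>0$ for large $|p|$. The weight then satisfies
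\begin{align}\label{wt}
|\nabla_p\log\mu|\ls1,\qquad|\nabla_Z\log\mu|\ls p^0\frac\m\mu\ls L,\qquad\frac{\mu-\m}{\sqrt\mu}\le\e\delta e^{-\beta_1p^0/2}.
\end{align}
The weights $\mu^{-1}$ and $e^{\beta_1p^0}$ are equivalent up to a power of $\e$.

From \eqref{wt} we have $|\nabla_p\cdot S|_{-1}\ls|S|_0$. Lemma \ref{ker} gives $|\sigma_g|\ls|g|_0$ and $|b_g|\ls|g|_1$. Therefore
\begin{align}\label{bil}
|\cc[f,g]|_{-1}\ls|f|_1|g|_0+|f|_0|g|_1,\qquad|(E+\hp\times B)\cdot\nabla_pf|_{-1}\ls(|E|+|B|)|f|_0 .
\end{align}

\begin{lemma}\label{coer}
Let $\li$ be $\li_e$ or $\li_o$. For small $\e$, including $\e=0$ and $\mu=\m$,
\begin{align*}
(\li f,f)\geq c|f^\perp|_1^2-C\e^2|f|_0^2,\qquad|\li f|_{-1}\ls|f^\perp|_1+\e|f|_0 .
\end{align*}
\end{lemma}

\begin{proof}
If $\phi$ is a collision invariant of $\li$, then $(\li f,\mu\phi)=0$ and $\li(\mu\phi)=\li((\mu-\m)\phi)$. Hence $|\li\pk f|_{-1}\ls\e|f|_0$. It remains to prove coercivity for $f=f^\perp$.

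For a Lipschitz function $\varphi$ and $u=e^{\varphi/2}f$, \eqref{forms} gives
\begin{align}\label{gar}
-\int\cc[f,\m]fe^\varphi=\int\sigma\nabla u\cdot\nabla u+Uu^2,\qquad
U=\tfrac14\sigma(2\nabla Q-\nabla\varphi)\cdot\nabla\varphi-\tfrac12\nabla\cdot(\sigma\nabla Q).
\end{align}
Take $\varphi=-\log\mu$. Its gradient is a convex combination of $\nabla Q$ and $\beta_1\hp$, and $U$ is concave in $\nabla\varphi$. So $U\geq c>0$ outside a fixed ball. The term $(\cc[\m,f],f)$ is a quadratic form in $(u,\nabla u)$, whose kernel is bounded by $C|\Phi|e^{-\beta_1(p^0+q^0)/2}\in L^2(\R^6)$.

Suppose coercivity fails. Then there are $\e_j\to0$, $Z_j\to Z$ and $f_j=f_j^\perp$ with $\|u_j\|_{H^1}=1$, $u_j\rightharpoonup u$ and $\limsup(\li f_j,f_j)\le0$. The nonlocal term converges, and so does the integral of $Uu_j^2$ over the ball. The remaining terms are lower semicontinuous.

So the limiting form, with $\mu=\m$, is nonpositive at $u=\sqrt\m\,\phi$. For $\li_o$ and $\li_e$ it equals, respectively,
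\[
\int\sigma\nabla\phi\cdot\nabla\phi\,\m,\qquad\frac12\iint\Phi:\big(\nabla\phi(p)-\nabla\phi(q)\big)^{\otimes2}\,\m(p)\m(q).
\]
Thus $\phi$ is a collision invariant (see \cite[Lemma 1]{SG}). Orthogonality passes to the limit, so $u=0$. Then \eqref{gar} gives $\liminf(\li f_j,f_j)>0$, a contradiction.
\end{proof}

\section{Weighted Energy Estimates}\label{S3}

Let $Z(t,x)$ be smooth with bounded first derivatives, on $\mathbb T^3$ or $\R^3$. It need not solve \eqref{eul}. Consider
\begin{align}\label{lin}
\begin{aligned}
&\partial_tf+\hp\cdot\nabla_xf+\e^{-1}\li_ef=S_e,\\
&\partial_tg+\hp\cdot\nabla_xg+\e^{-1}\li_og+\delta^{-1}(E+\hp\times B)\cdot\nabla_p\m=S_o,
\end{aligned}
\end{align}
coupled to \eqref{max} with $G=g$. We always assume $\int S_o\ud p=0$, so that Gauss's law propagates. We write $\rho=\int g\ud p$ and $J=\int\hp g\ud p$.

For fixed $\e$ and $\delta$, this system and the linear variants of it used below are well posed. Indeed, with the weight $e^{\beta_1p^0}$, the transport and Maxwell operators are skew-adjoint and have constant coefficients in $x$. The other terms act pointwise in $x$ and satisfy G\aa rding's inequality on $H^1_p$. Fourier truncation in $x$ and Lions' theorem give a unique solution in $C_tH^m_xL^2_p\cap L^2_tH^m_xH^1_p$ for sources in $L^2_tH^m_xH^{-1}_p$. Mollification in $x$ justifies the energy identities, and their localized form shows that supports spread with speed at most one.

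\begin{proposition}\label{en}
Let
\[
\mathcal E=\|g\|_{0,0}^2+\int\beta\big(|E|^2+|B|^2-2V\cdot(E\times B)\big)\ud x\simeq\|g\|_{0,0}^2+\|(E,B)\|_0^2 .
\]
Then
\begin{align*}
\frac{\mathrm d}{\mathrm dt}\|f\|_{0,0}^2+\frac c\e\|f^\perp\|_{0,1}^2&\le CL\|f\|_{0,0}^2+2\langle S_e,f\rangle,\\
\frac{\mathrm d}{\mathrm dt}\mathcal E+\frac c\e\|g^\perp\|_{0,1}^2&\le CL\,\mathcal E+2\langle S_o,g^\perp\rangle .
\end{align*}
\end{proposition}

\begin{proof}
Test \eqref{lin} with $f$ and $g$. The derivatives of $\mu$ produce the factor $L$, by \eqref{wt}, and Lemma \ref{coer} handles the collisions.

Put $E'=E+V\times B$. Then $(E+\hp\times B)\cdot\nabla_p\m=-\beta E'\cdot(\hp-V)\m$. By \eqref{wt}, the Lorentz term contributes to $\frac{\mathrm d}{\mathrm dt}\|g\|^2_{0,0}$ the amount
\[
\frac2\delta\int\beta E'\cdot(J-\rho V)\ud x+O(\e\mathcal E).
\]
On the other hand, $\frac12(|E|^2+|B|^2)$ and $E\times B$ obey balance laws with quadratic fluxes. Their sources are $-\delta^{-1}E\cdot J$ and $-\delta^{-1}(\rho E+J\times B)$. So the field part of $\mathcal E$ has derivative $-\frac2\delta\int\beta E'\cdot(J-\rho V)\ud x+O(\mathcal E)$. The singular terms cancel.
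\end{proof}

\section{The Weibel Scale}\label{S4}

In Sections \ref{S4}--\ref{S6} we assume \eqref{hyp} and $\delta=\e^{3/2}\nu$, where $\nu=\e^{\alpha-3/2}\to0$. A superscript $\circ$ denotes the value at $(t,x)=(0,0)$. Put
\[
H(p)=\e^{-1}(F^{[N]}-\m)(0,0,p)=F_1^\circ+O(\e).
\]

\subsection{The Growth Symbol}

Given $\xi\ne0$, the subscripts $\parallel$ and $\perp$ denote components along and across $\xi$. On the plane $\xi^\perp$ define
\begin{align}\label{sym}
\mathbb S(\xi)=\int\frac{\hp_\perp\otimes(\hp_\parallel\nabla_\perp F_1^\circ-\hp_\perp\partial_\parallel F_1^\circ)}{\hp_\parallel-i0}\ud p,\qquad
\Gamma(\xi)=\frac{|\xi|}{c_0}\big(\mathbb S(\xi)-|\xi|^2\big).
\end{align}
Here $c_0=\frac\pi2\beta^\circ\int\delta_0(\hp_\parallel)|\hp_\perp|^2\m^\circ\ud p>0$, where $\delta_0$ is the Dirac mass. Both matrices are extended by zero in the direction $\xi$.

For $\m=e^{-\beta p^0}$, the operator $\li_e$ commutes with rotations. By Lemma \ref{coer} there is a unique radial function $\varphi_\beta$ with $\li_e(\varphi_\beta p_1p_2)=p_1p_2\m/p^0$. Set
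\begin{align}\label{sb}
\mathfrak s(\beta)=\int\varphi_\beta\frac{|p|^2}{p^0}\ud p,\qquad\mathcal B=\{\beta>0:\mathfrak s(\beta)=0\}.
\end{align}
Lemma \ref{nondeg} shows that $\mathcal B$ has finitely many points in each bounded interval.

\begin{lemma}\label{growth}
The matrix $\Gamma$ is smooth for $\xi\neq0$. The largest real part of its eigenvalues attains a maximum $\gamma_*>0$ at some $\xi_*\neq0$.
\end{lemma}

\begin{proof}
At $(0,0)$, the function $(\partial_t+\hp\cdot\nabla_x)\m$ equals $\beta^\circ\m^\circ\,\Sigma p\cdot p/p^0$ plus finitely many products of radial functions and spherical harmonics of degree $0$ or $1$. Hence
\[
F_1^\circ=-\beta^\circ\varphi_{\beta^\circ}\,\Sigma p\cdot p+(\text{a radial function})+(\text{an odd function}),
\]
and the rotations of $F_1^\circ$ span a finite-dimensional space. Since $\mathbb S$ is linear in $F_1^\circ$ and equivariant under rotations, it is smooth.

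The real part of $\tr\mathbb S$ is a principal value integral, to which the radial and odd functions do not contribute. For $F=\varphi(|p|)\Sigma p\cdot p$,
\[
\hp_\parallel\nabla_\perp F-\hp_\perp\partial_\parallel F=\frac{2\varphi}{p^0}\big(p_\parallel(\Sigma p)_\perp-p_\perp(\Sigma p)_\parallel\big).
\]
Using $\tr\Sigma=0$, we get
\[
\re\tr\mathbb S(\xi)=2\beta^\circ\mathfrak s(\beta^\circ)\,\Sigma\xi\cdot\xi/|\xi|^2 .
\]
This is positive in some direction, because $\Sigma$ is traceless and nonzero. For small $\xi$ in that direction, $\Gamma$ has an eigenvalue with positive real part. Since $\mathbb S$ is bounded, the maximum is attained.
\end{proof}

Fix $\gamma=\gamma_*+L^{-1}$ and $\mathcal A=\{\frac12|\xi_*|\le|\xi|\le2|\xi_*|\}$. The nontrivial block of $\Gamma$ has size two. So for bounded $\xi$, $\tau\ge0$ and $\re\zeta=\gamma$,
\begin{align}\label{res}
|e^{\tau\Gamma}|\ls(1+\tau)e^{\gamma_*\tau},\qquad|(\zeta-\Gamma)^{-1}|\ls L^2|\zeta|^{-1}.
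\end{align}

\subsection{Localization and Rescaling}

Let $h=\e\nu$ and $r=\nu L^2$. Take a cutoff $\chi$ on $\R^4$, equal to $1$ on the unit ball and supported in the ball of radius $2$. We replace $Z$ by $Z^\circ+\chi(t/r,x/r)(Z-Z^\circ)$, regarded as a function on $\R_+\times\R^3$. Then we set $t=\nu\tau$ and $x=hy$. From now on, spatial derivatives and norms refer to $y$. We have $Z=Z^\circ$ for $\tau\geq2L^2$, and
\begin{align}\label{slow}
|Z-Z^\circ|\ls r,\qquad|(\e\partial_\tau,\nabla)^iZ|\ls h^ir^{1-i}\le h\quad(i\ge1),\qquad\mu/\mu^\circ=1+O(rL).
\end{align}
Replace $f,g$ by $\sqrt\e f,\sqrt\e g$, and include the frozen correction $H$. We obtain the two problems
\begin{align}\label{even}
\e\partial_\tau f+\hp\cdot\nabla f+\nu\li_ef=S_e,\qquad f(0)=0,
\end{align}
and
\begin{align}\label{odd}
\left\{\begin{aligned}
&\e\partial_\tau g+\hp\cdot\nabla g+\nu\li_og+(E+\hp\times B)\cdot\nabla_p(\e^{-1}\m+H)=S_o,\\
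&\e\partial_\tau E-\nabla\times B=-J,\quad\e\partial_\tau B+\nabla\times E=0,\quad\nabla\cdot E=\rho,\quad\nabla\cdot B=0,\\
&(g,E,B)(0)=(0,0,B_0).
\end{aligned}\right.
\end{align}
Now $\mathcal E\simeq\e\|g\|_{0,0}^2+\|(E,B)\|_0^2$, and Proposition \ref{en} becomes
\begin{align}
\e\frac{\mathrm d}{\mathrm d\tau}\|f\|_{0,0}^2+c\nu\|f^\perp\|_{0,1}^2&\le C\nu L\e\|f\|_{0,0}^2+2\langle S_e,f\rangle,\label{ene}\\
\frac{\mathrm d}{\mathrm d\tau}\mathcal E+c\nu\|g^\perp\|_{0,1}^2&\le C\nu L\,\mathcal E-2\mathcal P+2\langle S_o,g^\perp\rangle,\label{eno}
\end{align}
where
\[
\mathcal P=\langle(E+\hp\times B)\cdot\nabla_pH,g\rangle .
\]

Let $\wn f_{m,j}$ and $\wn E_m$ be the norms of $\|f\|_{m,j}$ and $\|E\|_m$ in $L^2(\R_+,e^{-2\gamma\tau}\mathrm d\tau)$. A hat over an unknown denotes its Fourier transform in $y$ and its Laplace transform in $\tau$. The dual variables are $\xi$ and $\zeta=\gamma+i\omega$. We put
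\[
z=\e\zeta,\qquad\kappa=|\xi| .
\]

\section{Macroscopic Dissipation}\label{S5}

As in Guo \cite{Guo}, we recover the macroscopic parts from moment equations. It is shorter to do so in the dual variables.

\begin{proposition}\label{Pe}
The solution of \eqref{even} satisfies
\begin{align*}
\mathcal N_e&:=\sqrt\e\sup_\tau e^{-\gamma\tau}\|f\|_{2,0}+\sqrt\e\,\wn f_{2,0}+\sqrt\nu\,\wn{f^\perp}_{0,1}+\sqrt\nu\,\wn{\nabla f}_{1,1}\\
&\ls\nu^{-1/2}\Big(\wn{S_e}_{2,-1}+\Big\|e^{-\gamma\tau}\int\psi S_e\ud p\Big\|_{L^2_\tau L^{6/5}_y}\Big).
\end{align*}
\end{proposition}

\begin{proof}
Call the right side $\mathcal R$, and note that
\begin{align}\label{crude}
\wn f_{2,1}\ls(\nu^{-1/2}+\e^{-1/2})\mathcal N_e .
\end{align}
Apply \eqref{ene} to $\nabla^if$ for $i\le2$. The commutators are sources of size $\nu h\wn f_{1,1}$, and induction on $i$ shows that $\mathcal N_e<\infty$.

For $i=0$, the term $(S_e,\pk_ef)$ involves only $\int\psi S_e\ud p$, and the $L^6_y$ norm of $|f|_0$ is at most $C\|\nabla f\|_{0,0}$. For $i\geq1$ we pair the source with $\wn{\nabla f}_{1,1}$. This gives
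\begin{align}\label{e1}
\e\sup_\tau e^{-2\gamma\tau}\|f\|_{2,0}^2+\e\wn f_{2,0}^2+\nu\sum_{i\le2}\wn{(\nabla^if)^\perp}_{0,1}^2\ls\mathcal R\,\mathcal N_e+\e^\theta\mathcal N_e^2 .
\end{align}

Next, $(z+i\xi\cdot\hp)\hat f=\hat Y$ with $Y=S_e-\nu\li_ef$. On the space $\mu^\circ\operatorname{span}\{\psi,\hp\,\psi\}$ the norms $|\cdot|_{j}$, $j=-1,0,1$, are uniformly equivalent. Multiplication by $z+i\xi\cdot\hp$ is injective for $(z,\xi)\neq0$. Homogeneity and compactness therefore give
\[
(|z|+\kappa)|\pk_e^\circ\hat f|_0\ls|(z+i\xi\cdot\hp)\pk_e^\circ\hat f|_{-1}.
\]
Consequently
\[
\kappa|\hat f|_0\ls\kappa|\hat f-\pk_e^\circ\hat f|_0+|\hat Y|_{-1}.
\]
Multiply by $1+\kappa$ and take $L^2$ norms. Since $\pk_e-\pk_e^\circ=O(rL)$, Lemma \ref{coer} gives
\[
\wn{\nabla f}_{1,1}\ls\sum_{i\le2}\wn{(\nabla^if)^\perp}_{0,1}+\wn{S_e}_{1,-1}+\nu\e\wn f_{1,1}.
\]
Together with \eqref{crude} and \eqref{e1}, this proves the claim.
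\end{proof}

\begin{lemma}\label{charge}
If a solution of \eqref{odd} has finite weighted norms, then
\[
\wn g_{0,1}\ls\wn{g^\perp}_{0,1}+\wn{(E,B)}_0+\wn{S_o}_{0,-1}.
\]
\end{lemma}

\begin{proof}
Let $O_1$ denote functions of $(\tau,y)$ bounded by $C(|g^\perp|_0+r|g|_0)$; they vanish at $\tau=0$. Let $O_2$ denote functions bounded by $C(|g|_1+|E|+|B|+|S_o|_{-1})$.

We have $J=O_1$. Charge conservation thus gives $|\hat\rho|\le|\hat O_1|$ when $|z|\geq\kappa$.

Integrating the kinetic equation against $p/n$ and $V\cdot p/n$ gives
\begin{align*}
\e^{-1}E'=\frac{\nabla\rho}{\beta^\circ n^\circ}+\e\partial_\tau O_1+\nabla\cdot O_1+O_2,\qquad
\e^{-1}V\cdot E'=\e\partial_\tau O_1+\nabla\cdot O_1+O_2 .
\end{align*}
The laws of Gauss and Amp\`ere, with $V\cdot E'=V\cdot E$, give
\[
\nabla\cdot E'+\e\partial_\tau(V\cdot E')=\rho-V\cdot J+hO_2 .
\]
Eliminating $E'$, we find for $|z|\le\kappa$ that
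\[
(1+\e\kappa^2)|\hat\rho|\ls(1+\e\kappa^2)|\hat O_1|+(\e\kappa+h)|\hat O_2| .
\]
So $\wn\rho_0\ls\wn{O_1}_0+\sqrt\e\,\wn{O_2}_0$. Since $|g|_1\ls|g^\perp|_1+|\rho|$, the lemma follows by absorption.
\end{proof}

\section{Sharp Growth Estimate}\label{S6}

\subsection{Frozen Coefficients}

In this subsection $Z=Z^\circ$, and $\omega$ and $\xi\neq0$ are fixed. We study the transformed system with error terms:
\begin{align}
&(z+i\xi\cdot\hp)g+\nu\li_og=\frac\beta\e E\cdot\hp\,\m-(E+\hp\times B)\cdot\nabla_pH+S_0+S_1,\label{m1}\\
&zB+i\xi\times E=\e B_0,\qquad\xi\cdot B_0=0,\label{m2}\\
&z(E+E_1)-i\xi\times(B+B_1)=-\int\hp g\ud p+J_1,\qquad i\xi\cdot(E+E_1)=\int g\ud p+\rho_1.\label{m3}
\end{align}
Write $B=i\xi\times a$ and $B_0=i\xi\times a_0$, with $a,a_0\perp\xi$. Let $K=\sqrt\nu/\e$. The sizes of the solution, the errors and the seed are
\begin{align*}
\sN&=\sqrt\nu|g|_1+\sqrt\e|g|_0+|E|+|B|,\\
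\sR&=\nu^{-1/2}\big(|S_0|_{-1}+|E_1|+|B_1|\big)+\frac{|S_1|_1}{\min(\kappa,K)}+|J_1|+|\rho_1|,\\
\sd&=(\kappa^2+\kappa^{-2})\Big(\frac1{|\zeta|}+\frac{\sqrt\e}{1+|z|}\Big)|B_0| .
\end{align*}
Set $\mathbf m=\nabla_pH/\mu$ and $\mathbf n=(\m/\mu)\mathbf m$. By Proposition \ref{coef} and the inequality $\mu\geq\m^{1-\iota}(\mu-\m)^\iota$, both have $W^{1,\infty}$ norm $\la1$.

\begin{proposition}\label{model}
Uniformly in $\omega$ and $\xi$,
\begin{align}\label{P}
\mathsf P:=\Big|\re\int(E+\hp\times B)\cdot\mathbf n\,\bar g\ud p\Big|\la\e^\theta\sN^2+(\sR+\sd)(\sN+\sR+\sd).
\end{align}
For $\xi\in\mathcal A$ we also have
\begin{align}\label{red}
|a-(\zeta-\Gamma)^{-1}a_0|\la\sR+\e^\theta(\sN+\sd).
\end{align}
Estimate \eqref{P} holds uniformly when $H$ is replaced by $\vartheta H$, $0\le\vartheta\le1$.
\end{proposition}

\begin{proof}
Put $\bar\sN=\sN+\sR+\sd$. Integrating \eqref{m1} against $p$ gives
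\begin{align}\label{Eb}
\e^{-1}|E|\ls(|z|+\kappa)|g|_0+|B|+\sqrt\nu\,\bar\sN+\kappa\sR .
\end{align}
Let $c_*$ be a small constant, fixed in Case 3. Note that $|z|\geq\e\gamma_*$.

\paragraph{Case 1: fast waves, $|z|\geq c_*\kappa$.}
Here $|B_0/\zeta|\ls\sqrt\e\,\sd$, so $|B|\ls|E|+\sqrt\e\,\sd$. For $u=E/z$, \eqref{Eb} gives
\[
|u|\ls(\sqrt\e+\sqrt\nu)\bar\sN .
\]
Since $B=B_0/\zeta-i\xi\times u$, this and \eqref{res} imply \eqref{red}. Moreover,
\begin{align}\label{force}
E+\hp\times B=(z+i\xi\cdot\hp)u-i\xi\,(\hp\cdot u)+\hp\times B_0/\zeta .
\end{align}
The last term contributes $O(\sd\sN)$ to $\mathsf P$. For the other two, write \eqref{m1} as
\begin{align}\label{T}
(z+i\xi\cdot\hp)g=\beta\zeta(u\cdot\hp)\m+T_0+T_1,\qquad|T_0|_{-1}\ls\sqrt\nu\,\bar\sN,\quad|T_1|_0\ls\sN+\min(\kappa,K)\sR .
\end{align}

Since $z+i\xi\cdot\hp=2\e\gamma-\overline{(z+i\xi\cdot\hp)}$, the first term of \eqref{force} contributes the real part of
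\[
\int(u\cdot\mathbf n)(2\e\gamma\bar g-\bar T_0-\bar T_1)\ud p-\beta\bar\zeta\int(u\cdot\mathbf n)(\bar u\cdot\hp)\m\ud p .
\]
The matrix $\int\mathbf n\otimes\hp\,\m=\int\nabla_pH\otimes(\m/\mu)^2\hp$ is real and symmetric, because $(\m/\mu)^2\hp$ is a gradient. So the last integral is real, and only $\re\bar\zeta=\gamma$ enters. Using $\kappa|u|\ls|E|$, we see that the contribution is
\[
O\big(|u|\bar\sN+\kappa|u|\sR+|u|^2\big)=O\big(\e^\theta\bar\sN^2+\sR\sN\big).
\]

In the second term of \eqref{force} we substitute for $(u\cdot\hp)\m$ from \eqref{T}. It contributes the real part of
\[
-\frac\e\beta\int\frac{i\xi\cdot\mathbf m}z\Big((z+i\xi\cdot\hp)|g|^2-(T_0+T_1)\bar g\Big)\frac{\mathrm dp}\mu .
\]
We have $\re\big(i(z+i\xi\cdot\hp)/z\big)=-\e\gamma\,\xi\cdot\hp/|z|^2$. So the contribution is
\[
\la\e^2|g|_0^2+\e|T_0|_{-1}|g|_1+\e|T_1|_0|g|_0\ls\sqrt\e\,\bar\sN^2+\e K\nu^{-1/2}\sR\sN .
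\]
Since $\e K\nu^{-1/2}=1$, \eqref{P} follows.

\paragraph{Case 2: slow long waves, $|z|<c_*\kappa$ and $\kappa\le\nu^{2/3}$.}
By \eqref{m2}, $|B|\ls\kappa\e^{-1}|E|+\kappa^2\sd$. Then \eqref{Eb} gives $\e^{-1}|E|\ls\nu^{1/6}\bar\sN$. Since $\e\ls\kappa$ in this case, $|E|+|B|\ls\nu^{5/6}\bar\sN$. With $|g|_0\le\nu^{-1/2}\sN$ we obtain $\mathsf P\ls\nu^{1/3}\bar\sN^2$.

\paragraph{Case 3: slow short waves, $|z|<c_*\kappa$ and $\kappa>\nu^{2/3}$.}
We compute the moments of $g$ and insert them in Maxwell's equations.

\smallskip
\emph{Step 1: test functions.} For $\re s>0$ and $b>0$, let
\[
\Xi(s,b)=\int_0^\infty e^{-st-bt^3/3}\ud t .
\]
Rotating the contour by $\pm\pi/8$ gives the first of the relations
\begin{align}\label{airy}
|\partial_s^j\Xi|\ls(|s|+b^{1/3})^{-1-j},\qquad s\,\Xi+b\,\partial_s^2\Xi=1,\qquad\partial_b\Xi=\tfrac13\partial_s^3\Xi .
\end{align}
We evaluate $\Xi$ at
\[
s=\frac z\kappa+\nu+i\hp_\parallel,\qquad b=w^3d(p),
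\]
where $w=(\nu/\kappa)^{1/3}\le\nu^{1/9}$ and $d=\sigma\nabla_p\hp_\parallel\cdot\nabla_p\hp_\parallel\gtrsim(p^0)^{-6}$. Let
\[
\varpi=|\hp_\parallel+\operatorname{Im}z/\kappa|+w+\nu .
\]
Up to powers of $p^0$, $\partial_s^j\Xi$ is bounded by $\varpi^{-1-j}$. For any function $f$ and any fixed $C$,
\begin{align}\label{trace}
\begin{aligned}
&\int(p^0)^C|f|\varpi^{-j}\ud p\ls w^{\frac12-j}|f|_0\quad(j=1,2),\\
&\int(p^0)^C|f|\varpi^{-1}\ud p\ls L|f|_1,\qquad\int(p^0)^C|f|\varpi^{-2}\ud p\ls w^{-1}|f|_1 .
\end{aligned}
\end{align}
The first line is Cauchy-Schwarz. The second uses $H^1(\R)\subset L^\infty$ on lines parallel to $\xi$. In both, $\partial_\parallel\hp_\parallel\geq(p^0)^{-3}$, and the decay of $\mu$ absorbs powers of $p^0$.

Let $\phi\in W^{1,\infty}$ have norm $\la1$, and integrate \eqref{m1} against $\phi\,\Xi$. The collision term is $\nu\int\sigma(\nabla g+g\nabla Q)\cdot\nabla(\phi\,\Xi)$. Integrate by parts once more in the piece that contains $\nabla g\,\partial_s\Xi$. By \eqref{airy} and \eqref{trace}, the collision term becomes $\kappa\int g\phi\,b\,\partial_s^2\Xi$, with an error $\la\nu w^{-1}|g|_1$.

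By the second relation in \eqref{airy}, the left side of \eqref{m1} thus yields $\kappa\int g\phi$, with an error
\[
\la(\nu w^{-1}+\kappa\nu)|g|_1\le\kappa\big(w^{1/2}\kappa^{-1/2}+\nu^{1/2}\big)\sN .
\]
The sources contribute $\la w^{-3/2}|S_0|_{-1}+|S_1|_1\le(\kappa^{1/2}+\kappa)\sR$. Put
\[
e=\frac E{\e\kappa},\qquad\mathsf I[\varphi]=\int\varphi\,\Xi\ud p,\qquad\sY=(1+\kappa^{-1/2})(\sR+\nu^{1/18}\sN)+\kappa\sqrt\nu\,\sR .
\]
We have shown that
\begin{align}\label{mom}
\Big|\int g\phi\ud p-\beta\,\mathsf I[\phi\hp\m]\cdot e-i\,\mathsf I\big[\phi(\hp_\parallel\nabla_\perp H-\hp_\perp\partial_\parallel H)\big]\cdot a\Big|\la\e|e|+\sY .
\end{align}
In particular, by \eqref{trace},
\begin{align}\label{mom2}
\Big|\int g\phi\ud p\Big|\la|e|+|a|+\sY .
\end{align}

\emph{Step 2: limits of the coefficients.} Let $\eta=|z|/\kappa+w+\nu+\e$, so that $\eta\le2c_*$ for small $\e$. Suppose that the local $C^{1,1/2}$ norms of $\varphi$ decay exponentially. Taking $\hp_\parallel$ as a variable of integration gives
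\[
\Big|\int\varphi\,e^{-bt^3/3}e^{-it\hp_\parallel}\ud p\Big|\ls(1+t)^{-3/2},
\]
uniformly in $w\geq0$. Splitting the $t$ integral at $\eta^{-1/3}$, we find
\[
\mathsf I[\varphi]=\int\frac{\varphi\ud p}{0+i\hp_\parallel}+O(\eta^{1/6}).
\]
Also, $\Xi$ is invariant under rotations about $\xi$. Hence $\mathsf I[\hp_\perp\m]=\mathsf I[\hp_\perp\hp_\parallel\m]=0$ exactly, and
\[
\beta\,\mathsf I[\hp_\perp\otimes\hp_\perp\m]=c_1I,\qquad c_1=c_0+O(\eta^{1/6}),\qquad\beta\,\mathsf I[\hp_\parallel\m]=-i\beta n+O(\eta^{1/6}).
\]
For $\phi=\hp_\perp$, the matrix acting on $a$ in \eqref{mom} is $\mathbb S_1=\mathbb S+O(\eta^{1/6})$. The constants in this step do not depend on $\e$.

\emph{Step 3: the field equations.} Insert \eqref{mom} with $\phi=1$ in Gauss's law. The coefficient of $e_\parallel$ is $i(\e\kappa^2+\beta n)+O(\eta^{1/6})$. So for small $c_*$,
\begin{align}\label{epar}
(1+\e\kappa^2)|e_\parallel|\la|a|+\e|e_\perp|+\sY .
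\end{align}
Let $a'=a-a_0/\zeta$. By \eqref{m2}, $E_\perp=-za'$, that is, $e_\perp=-\zeta a'/\kappa$. The transverse part of Amp\`ere's law and \eqref{mom} with $\phi=\hp_\perp$ give
\begin{align}\label{disp}
\big|\mathsf D_1a'-(\mathbb S_1-\kappa^2)a_0/\zeta\big|\la\e|e|+\sY,\qquad\mathsf D_1=c_1\frac\zeta\kappa+z^2+\kappa^2-\mathbb S_1 .
\end{align}
Put $m=|\zeta|/\kappa+\kappa^2\gtrsim1+\kappa^2$ and $\mathsf D=c_0\kappa^{-1}(\zeta-\Gamma)$. We claim that $|\mathsf D_1^{-1}|\ls L^2/m$.

Since $\re\zeta>0$, we have $|c_0\zeta/\kappa+\kappa^2|\gtrsim m$. The remaining terms of $\mathsf D_1$ are $O(c_*^{1/6}m+1)$. Fixing $c_*$ small proves the claim when $m$ exceeds a large constant. If $m$ is bounded, then $\kappa\simeq|\zeta|\simeq1$ and $\eta\ls\e^\theta$. So $\mathsf D_1-\mathsf D=O(\e^\theta)$, and the claim follows from \eqref{res}. This is the only place where the value of $\gamma_*$ matters, and replacing $H$ by $\vartheta H$ does not increase it.

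Now $|e_\perp|\le m|a'|$ and $(1+\kappa^2)|a_0/\zeta|\ls\sd$. Absorbing $\e|e|$ in \eqref{epar} and \eqref{disp}, we conclude that
\begin{align}\label{all}
|e_\perp|+(1+\e\kappa^2)|e_\parallel|+(1+\kappa^2)(|a|+|a'|)\la\sY+\sd .
\end{align}
For $\xi\in\mathcal A$ we have $\eta\ls\e^\theta|\zeta|$. Hence
\[
\mathsf D_1^{-1}(\mathbb S_1-\kappa^2)=\mathsf D^{-1}(\mathbb S-\kappa^2)+O(\e^\theta)=(\zeta-\Gamma)^{-1}\Gamma+O(\e^\theta),
\]
and \eqref{disp} gives \eqref{red}.

\emph{Step 4: the energy exchange.} Let $\sR'=\sR+\sd+\nu^{1/18}\sN$. We have $|E_\perp|\le\kappa|a'|$ and $\frac{\e\kappa}{1+\e\kappa^2}\le\frac\kappa{1+\kappa^2}$. So \eqref{all} yields
\begin{align}\label{EB}
|E|+|B|\la\frac{\kappa}{1+\kappa^2}(\sY+\sd)\ls\frac{\kappa+\sqrt\kappa}{1+\kappa^2}\sR'+\sqrt\nu\,\sR .
\end{align}
The moments of $g$ that occur in $\mathsf P$ obey two bounds. By \eqref{mom2} and \eqref{all} they are $\la(\kappa^{-1/2}+\kappa)\sR'$. They are also $\ls|g|_0\le\nu^{-1/2}\sN$. We use the first bound against the first term of \eqref{EB}, and the second against the second. This gives $\mathsf P\la(\sR')^2+\sR\sN$, which implies \eqref{P}.
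\end{proof}

\subsection{Variable Coefficients}

Let $j^\flat(\xi)=e^{-|\xi|^2/K^2}$ and $j^\sharp=1-j^\flat$. The symbol $\bullet$ stands for $\flat$ or $\sharp$. Set
\[
[B_0]=\|(\kappa^2+\kappa^{-2})\hat B_0\|_{L^2},\qquad\mathcal N_o=\sqrt\nu\,\wn g_{0,1}+\sqrt\e\,\wn g_{0,0}+\wn{(E,B)}_0 .
\]

\begin{proposition}\label{Po}
The solution of \eqref{odd} satisfies
\begin{align}\label{up}
\mathcal N_o+\nu^{1/4}\sup_\tau e^{-\gamma\tau}\sqrt{\mathcal E}\la[B_0]+\nu^{-1/2}\wn{S_o}_{0,-1}.
\end{align}
Moreover, there are divergence-free fields $\tilde B^\bullet$ with $\|\tilde B^\bullet(\tau)\|_{L^\infty}\ls\|B(\tau)\|_{L^\infty}$ and the following property. Write the spatial Fourier transforms of $\tilde B^\bullet$ and $B_0$ as $i\xi\times a^\bullet$ and $i\xi\times a_0$, with $a^\bullet,a_0\perp\xi$. Then
\begin{align}\label{asy}
\big\|e^{-\gamma\tau}(a^\bullet-e^{\tau\Gamma}j^\bullet a_0)\big\|_{L^2(\R_+\times\mathcal A)}\la\e^\theta[B_0]+\nu^{-1/2}\wn{S_o}_{0,-1}.
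\end{align}
\end{proposition}

\begin{proof}
Put $\mathcal R=\nu^{-1/2}\wn{S_o}_{0,-1}$. We first assume that $\mathcal N_o<\infty$.

\paragraph{Splitting.}
The pieces $(g^\bullet,E^\bullet,B^\bullet)=j^\bullet(D_y)(g,E,B)$ solve \eqref{odd} with data $j^\bullet(D_y) B_0$. Their sources $S^\bullet$ are $j^\bullet(D_y) S_o$ plus a commutator, which is a divergence in $p$. The coefficients have Lipschitz constant $O(h)$, so the commutator has norm
\[
\ls hK^{-1}\big(\e^{-1}\wn{(E,B)}_0+\nu\wn g_{0,1}\big)\ls\e\sqrt\nu\,\mathcal N_o .
\]
Hence $\nu^{-1/2}\wn{S^\bullet}_{0,-1}\ls\mathcal R+\e\mathcal N_o$.

We will associate with each piece a triple $(\tilde g^\bullet,\tilde E^\bullet,\tilde B^\bullet)$ of comparable norm, whose transform solves \eqref{m1}--\eqref{m3} with seed $j^\bullet\hat B_0$ and
\begin{align}\label{Rb}
\|\sR\|_{L^2_{\omega,\xi}}\ls\mathcal R+(\e+r\nu^{-1/2})\mathcal N_o .
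\end{align}
Note that $r\nu^{-1/2}=\sqrt\nu L^2$. In both cases $S_0$ contains $S^\bullet$ and the error $O(\nu r|g^\bullet|_1)$ made in freezing $\li_o$. These are admissible in \eqref{Rb}.

\paragraph{High frequencies.}
Take $(\tilde g^\sharp,\tilde E^\sharp,\tilde B^\sharp)=(g^\sharp,E^\sharp,B^\sharp)$. Up to a commutator of the kind just estimated, the error made in freezing $\m$ in the Lorentz term is
\[
S_1=\e^{-1}j^\sharp(D_y)\big[(E+\hp\times B)\cdot\nabla_p(\m^\circ-\m)\big].
\]
Since $j^\sharp\le\min(\kappa,K)/K$, its contribution to \eqref{Rb} is at most $Cr(\e K)^{-1}\mathcal N_o=Cr\nu^{-1/2}\mathcal N_o$.

\paragraph{Low frequencies.}
Let $\e\partial_\tau X=V(\tau,X)$ with $X(0,y)=y$, and let $\mathsf A=(\partial_jX_i)$. By \eqref{slow}, $\mathsf A=I+O(r)$ and $(\e\partial_\tau,\nabla)\mathsf A=O(h)$. In this paragraph $(g,E,B)$, $\rho$, $J$ and $Z$ denote the $\flat$ piece, its moments and the background, all composed with $X$. Define
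\[
\tilde E=\mathsf A^{\mathsf T}(E+V\times B),\qquad\tilde B=(\det\mathsf A)\mathsf A^{-1}B .
\]
Maxwell's equations, written on surfaces moving with the flow, read $\e\partial_\tau\tilde B+\nabla\times\tilde E=0$, $\nabla\cdot\tilde B=0$, and
\begin{align*}
\e\partial_\tau\big((\det\mathsf A)\mathsf A^{-1}E\big)-\nabla\times\big(\mathsf A^{\mathsf T}(B-V\times E)\big)&=-(\det\mathsf A)\mathsf A^{-1}(J-\rho V),\\
\nabla\cdot\big((\det\mathsf A)\mathsf A^{-1}E\big)&=(\det\mathsf A)\rho .
\end{align*}
Next let $\tilde g=\mathcal Tg$, where
\[
\mathcal Tf=f+\frac1n\big(\nabla_p\m-\mathsf A\nabla_p\m^\circ\big)\cdot\int pf\ud p .
\]
Then $\mathcal T=I+O(r)$ in each norm $|\cdot|_j$. Since $\int p\otimes\nabla_p\m\ud p=-nI$, we have the exact identity
\[
\mathcal T\big[(E+\hp\times B)\cdot\nabla_p\m\big]=\tilde E\cdot\nabla_p\m^\circ .
\]
So the term of size $\e^{-1}$ is frozen without any error. Faraday's law is exactly \eqref{m2}. The other two field equations are \eqref{m3}, where $E_1,B_1$ are the transforms of terms $O(r)(|E|+|B|)$, and $J_1,\rho_1$ are those of terms $O(r)|g|_0$.

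The transport operator has become $\e\partial_\tau+v\cdot\nabla$, with $v=\mathsf A^{-1}(\hp-V)=\hp+O(r)$. Applying $\mathcal T$ to the kinetic equation gives \eqref{m1} with
\[
S_1=\nabla\cdot\mathcal G,\qquad\mathcal G=(\hp\,\mathcal T-\mathcal Tv)g .
\]
The additional terms in $S_0$ have size $h|g|_0+r(|E|+|B|)$. Because $g$ is the low-frequency piece,
\[
\wn{\mathcal G}_{0,1}+K^{-1}\wn{\nabla\mathcal G}_{0,1}\ls(r+hK^{-1})\nu^{-1/2}\mathcal N_o .
\]
Since $1/\min(\kappa,K)\le\kappa^{-1}+K^{-1}$ and $hK^{-1}\nu^{-1/2}=\e^2$, this proves \eqref{Rb}.

\paragraph{Closing the estimate.}
Let $\mathcal P^\bullet$ be the term $\mathcal P$ of each piece. By \eqref{wt} and \eqref{slow}, passing to the tilde variables and replacing $\nabla_pH/\mu$ by $\mathbf n$ changes $\int e^{-2\gamma\tau}\mathcal P^\bullet\ud\tau$ by an amount $\la(r+\e\delta)\nu^{-1/2}\mathcal N_o^2$. Also $\|\sd\|_{L^2_{\omega,\xi}}\ls[B_0]$. Plancherel's theorem, \eqref{P} and \eqref{Rb} give
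\[
\Big|\int_0^\infty e^{-2\gamma\tau}\mathcal P^\bullet\ud\tau\Big|\la\e^\theta\mathcal N_o^2+([B_0]+\mathcal R)(\mathcal N_o+[B_0]+\mathcal R).
\]
Integrate \eqref{eno} against $e^{-2\gamma\tau}$ for each piece, and use $\nu L\ll1$ and Lemma \ref{charge}. Adding the two results bounds $\mathcal N_o^2$ by the same right side. Hence
\[
\mathcal N_o\la[B_0]+\mathcal R .
\]

This a priori estimate is uniform when $H$ is replaced by $\vartheta H$, $0\le\vartheta\le1$. For $\vartheta=0$ the solution has finite norm, by \eqref{eno}. The term containing $H$ is a bounded map from the solution space to the source space. The method of continuity therefore gives $\mathcal N_o<\infty$ for $\vartheta=1$.

Finally, $\int e^{-2\gamma\tau}|\mathcal P|\ud\tau\ls\nu^{-1/2}\mathcal N_o^2$, so \eqref{eno} gives the supremum in \eqref{up}. Estimate \eqref{asy} follows from \eqref{red}, \eqref{Rb} and Plancherel's theorem.
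\end{proof}

\section{Proof of the Main Theorems}\label{S7}

\paragraph{Existence in Theorem \ref{T2}.}
We use the original variables and the original $Z$. Write $F=F^{[N]}+f$, $G=g$ and $F'=F^{[N]}-\m$, so that $|F'|_1\ls\e$. The linearization at $F^{[N]}$, with sources $S_e'$ and $S'_o$, is \eqref{lin} with
\begin{align*}
S_e&=\e^{-1}\big(\cc[f,F']+\cc[F',f]\big)+S'_e,\\
S_o&=\e^{-1}\cc[g,F']-\delta^{-1}(E+\hp\times B)\cdot\nabla_pF'+S_o' .
\end{align*}
The Lorentz term contributes at most
\[
C\frac\e\delta\|(E,B)\|_0\|g^\perp\|_{0,1}\le\frac c{4\e}\|g^\perp\|_{0,1}^2+C\frac{\e^3}{\delta^2}\mathcal E ,
\]
and $\e^3\le\delta^2$. By \eqref{bil} and Proposition \ref{en},
\[
\frac{\mathrm d}{\mathrm dt}\big(\|f\|_{0,0}^2+\mathcal E\big)+\frac c{2\e}\|(f^\perp,g^\perp)\|_{0,1}^2\le CL\big(\|f\|_{0,0}^2+\mathcal E\big)+C\|(S_e',S_o')\|_{0,-1}^2 .
\]
Gronwall's inequality costs a factor $e^{CLT}=\e^{-CT}$. Each spatial derivative creates commutators of lower order, which cost a further factor $\e^{-1}+\delta^{-1}$.

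So the linear solution map, from $H^2_x$ data and $L^2_tH^2_xH^{-1}_p$ sources to our solution class, has norm at most $\e^{-C_1}$. Here $C_1$ does not depend on $N$, once $\e$ is small. By \eqref{bil} and the algebra property of $H^2_x$, the quadratic terms define a bilinear map into the source space, of norm $O(\e^{-3/2})$. The data and the residual are $O(\e^{N-3})$ in the $\mu$-weighted norms. For large $N$, the contraction principle gives a solution with $d_N\le\e^{N/2}$.

\paragraph{Existence in Theorem \ref{T1}.}
Apply the preceding construction with $\delta=1$ to the data \eqref{data} with $A=0$. The odd unknowns vanish, and we obtain a solution $F^\e$ of \eqref{lan} within $\e^{N/2}$ of $F^{[N]}$.

Now pass to the variables $(\tau,y)$, and write $F=F^\e+\sqrt\e f$, $G=\sqrt\e g$ and $F'=F^\e-\m$. Define $\tau_1\simeq L$ by
\begin{align}\label{tau}
\e^{2N}e^{\gamma_*\tau_1}=\e^{1/2}\nu^{13/10}.
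\end{align}
We look for $W=(f,g,E,B)$ supported in the cone $|x|\le Ch+t$ issuing from the support of the seed. For $\tau\le\tau_1$ this cone lies in the region where the cutoff $\chi$ equals $1$, because $\nu\tau_1\ll r$. There the system \eqref{vml}--\eqref{max} is \eqref{even}--\eqref{odd}, with $B_0=\e^{2N}\nabla\times A$ and
\begin{align*}
S_e&=-\e^{-1/2}(E+\hp\times B)\cdot\nabla_pg+\nu\sqrt\e\,\cc[f,f]+\nu\big(\cc[f,F']+\cc[F',f]\big),\\
S_o&=-\e^{-1/2}(E+\hp\times B)\cdot\nabla_pf+\nu\sqrt\e\,\cc[g,f]+\nu\,\cc[g,F']-(E+\hp\times B)\cdot\nabla_p(\e^{-1}F'-H).
\end{align*}
We set these sources equal to zero for $\tau>\tau_1$.

Let $\|W\|$ be the sum of $\mathcal N_e$ and the left sides of \eqref{up} for $\nabla^i(g,E,B)$, $i\le2$. Let $\|S\|$ be the right side of Proposition \ref{Pe} plus $\nu^{-1/2}\wn{S_o}_{2,-1}$. Differentiating \eqref{odd} creates commutators of size
\[
\e^{-1}h\wn{(E,B)}_1+\nu h\wn g_{1,1}\ls\nu\|W\| .
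\]
They involve only lower derivatives. So by Propositions \ref{Pe} and \ref{Po}, the linear problem satisfies
\begin{align}\label{linW}
\|W\|\la\e^{2N}+\|S\| .
\end{align}

We now estimate $S(W)$. Since $e^{\gamma\tau_1}\simeq e^{\gamma_*\tau_1}$,
\[
\mathfrak a:=\sup_{\tau\le\tau_1}\big(\sqrt\e\|(f,g)\|_{2,0}+\|(E,B)\|_2\big)\ls\nu^{-1/4}e^{\gamma_*\tau_1}\|W\| .
\]
On $\R^3$, Sobolev's inequality gives $\|(E,B)f\|_{2,0}\ls\|(E,B)\|_2\|\nabla f\|_{1,0}$. The $L^{6/5}_y$ norm of $|(E,B)g|_0$ is at most $\|(E,B)\|_{L^3}\|g\|_{0,0}$. Hence the two quadratic Lorentz terms contribute $C\mathfrak a\,\e^{-1/2}\nu^{-1}\|W\|$ to $\|S\|$.

The collision terms in $S_e$ have zero $\psi$-moments. By \eqref{bil} and \eqref{crude}, the quadratic collision terms contribute $C\mathfrak a(1+\sqrt{\nu/\e})\|W\|$, which is smaller.

In the cone, $\e^{-1}(F^{[N]}-\m)-H$ and its first two $y$-derivatives are $O(r)$ in $|\cdot|_1$. The remainder $F^\e-F^{[N]}$ is $O(\e^{N/2-C})$ in the rescaled, $\mu$-weighted solution norm, where $C$ depends only on $\alpha$. So the linear terms contribute
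\[
C\big(\e+\sqrt{\nu\e}+r\nu^{-1/2}+\e^{N/2-C}\big)\|W\| .
\]
By \eqref{tau}, for large $N$ we obtain in total
\[
\|S(W)\|\ls\big(\e^\theta+\nu^{1/20}\e^{-2N}\|W\|\big)\|W\|,
\]
with the corresponding bound for differences.

The linear problem preserves supports in the cone. By \eqref{linW}, the iteration is a contraction on the ball of radius $\e^{2N}\nu^{-1/40}$. Its fixed point solves \eqref{vml}--\eqref{max} for $t\le\nu\tau_1$, and
\begin{align}\label{fin}
\|W\|\la\e^{2N},\qquad\|S(W)\|\ls\e^{2N+\theta},\qquad\mathfrak a\ls\sqrt\e .
\end{align}

\paragraph{Proof of the lower bound.}
Choose a nonzero complex vector $\ell_*\perp\xi_*$ with $\Gamma(\xi_*)^{\mathsf T}\ell_*=\zeta_*\ell_*$ and $\re\zeta_*=\gamma_*$. The subspace excluded in Theorem \ref{T1} is $\{A:\ell_*\cdot\hat A(\xi_*)=0\}$.

Choose $\bullet$ so that $j^\bullet(\xi_*)\geq\frac12$. The functions $j^\bullet$ are Lipschitz on $\mathcal A$, uniformly in $K$. By Duhamel's formula and \eqref{res}, for $|\xi-\xi_*|\le L^{-5}$ and $\tau\le\tau_1$,
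\[
\ell_*\cdot e^{\tau\Gamma(\xi)}j^\bullet(\xi)a_0(\xi)=\e^{2N}e^{\zeta_*\tau}\big(j^\bullet(\xi_*)\,\ell_*\cdot\hat A(\xi_*)+O(L^{-2})\big).
\]
Take a smooth $\chi_0\geq0$, supported in the unit ball and not identically zero, and put
\[
\mathcal J(\tau)=\int\chi_0\big(L^5(\xi-\xi_*)\big)\,\ell_*\cdot a^\bullet(\tau,\xi)\ud\xi .
\]
By \eqref{asy} and \eqref{fin},
\[
\|\mathcal J\|_{L^2(\tau_1-1,\tau_1)}\geq(cL^{-15}-C\e^\theta)\,\e^{2N}e^{\gamma_*\tau_1}.
\]
On the other hand, $\mathcal J$ is the pairing of $\tilde B^\bullet$ with a wave packet of bounded $L^1$ norm. So $|\mathcal J(\tau)|\ls\|B(\tau)\|_{L^\infty}$. Hence at some $\tau_\e\in[\tau_1-1,\tau_1]$,
\[
\|B\|_{L^\infty}\geq cL^{-15}\e^{1/2}\nu^{13/10}\geq\e^{1/2}\nu^{4/3}.
\]
This is \eqref{low} with $t_\e=\nu\tau_\e$. The bound $d_N(0)\le\e^N$ holds for large $N$, because $\|B(0)\|_{H^2_x}\ls\e^{2N}h^{-1/2}$.

\paragraph{Proof of uniqueness and positivity.}
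In both theorems the constructed solution has $\sup_{t,x}|F_\pm-\m|_0=o(1)$ and $\sup_x|F_\pm|_1\in L^2_t$. Any other solution that agrees with it at some time stays close to $\m$ for a short time afterwards. We estimate the difference $(f,g,E,B)$ in $L^2$, using Proposition \ref{en} and \eqref{bil}. The terms quadratic in $\|(f,g)\|_{0,1}$ have coefficient $o(\e^{-1})$ and are absorbed. The remaining ones are handled by Young's and Gronwall's inequalities. So the two solutions coincide.

Since $|\sigma_{F-\m}|\ls|F-\m|_0$, the matrix $\sigma_F$ is uniformly positive. Also $b_F\in L^2_tL^\infty_{x,p}$. Test \eqref{vml} with $u=\min(F_\pm,0)$. The Lorentz term is divergence free in $p$ and drops out, which leaves
\[
\frac{\mathrm d}{\mathrm dt}\|u\|_{L^2}^2\le C\e^{-1}\|b_F\|_{L^\infty}^2\|u\|_{L^2}^2 .
\]
Nonnegativity therefore propagates. The data \eqref{data} are nonnegative by Proposition \ref{coef}. This completes the proofs of Theorems \ref{T1} and \ref{T2}.\qed

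\appendix
\section{Appendix}

Let $\mathfrak X^k$ consist of the functions that are smooth in $(t,x)$ and satisfy
\[
\|\nabla_{t,x}^iF(t,x,\cdot)\|_{C^{k,1/2}(B_1(p))}\le C_{i,s}\,\m^s(t,x,p)\qquad\text{for all }i\geq0\text{ and }s<1 .
\]
The following construction is classical in outline; compare \cite{Caf,GX,OWX1}.

\begin{proposition}\label{coef}
There are $F_j\in\mathfrak X^2$ solving \eqref{hil}, with arbitrary smooth initial values of $\int\psi F_j\ud p$ for $j\ge1$. For small $\e$, $F^{[N]}+\e^{N+1}e^{-\beta_1p^0}\geq0$.
\end{proposition}

\begin{proof}
The matrix in braces in $\Phi$ and the function $\lambda-1$ both vanish to second order at $p=q$. By \eqref{lam}, it follows that
\[
|\nabla_{p,q}^k\Phi|\ls(p^0q^0)^{C_k}\big(1+|p-q|^{-1-k}\big),
\]
and that derivatives along the diagonal, $\nabla_p+\nabla_q$, do not worsen the singularity. So $\sigma$ is smooth, and its derivatives grow at most polynomially.

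If $G$ is bounded and decays exponentially, then $\sigma_G\in C^{1,1/2}$ and $b_G=-\int(\nabla_q\cdot\Phi)G\in C^{1/2}$. If also $G\in\mathfrak X^0$, then $\nabla\cdot b_G\in C^{1/2}$ by \eqref{div}. All these local norms grow at most polynomially, which is harmless in $\mathfrak X^k$. Thus $\cc$ maps $\mathfrak X^2\times\mathfrak X^0$ into $\mathfrak X^0$.

Let $S\in\mathfrak X^0$ with $\int\psi S\ud p=0$. Lemma \ref{coer} with $\mu=\m$ and the Lax-Milgram lemma give a unique solution of $\li_ef=S$ with $\int\psi f\ud p=0$. The function $\m^{-1/2}f$ is smooth in $(t,x)$ with values in $H^1_p$. Write the equation as
\[
-\cc[f,\m]=S+\cc[\m,f],\qquad\cc[\m,f]=\nabla_p\cdot O(\m).
\]
For $\frac12<s<1$, apply \eqref{gar} with $\varphi=\min(2sQ,Q+R)$. Then $U\geq c_s>0$ at infinity, uniformly in $R$. Letting $R\to\infty$ gives $\m^{-s}f\in H^1$. Local boundedness for elliptic equations gives $|f|\ls\m^s$ for all $s<1$.

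Schauder estimates, first in divergence form and then in non-divergence form, give the $C^{2,1/2}$ bounds. The $(t,x)$-derivatives of $f$ solve equations of the same type. Hence $f\in\mathfrak X^2$.

Equation \eqref{hil} thus determines $F_{j+1}$ up to a term $(c_{j+1}\cdot\psi)\m$, provided that $\int\psi(\partial_t+\hp\cdot\nabla_x)F_j\ud p=0$. For $j=0$ this condition is \eqref{eul}. For $j\geq1$ it is a linear system for $c_j$, with principal matrices $\int\psi\otimes\psi\,\m>0$ and $\int\hp_i\,\psi\otimes\psi\,\m$. This system is symmetric hyperbolic, so it has smooth solutions on $[0,T]$.

Finally, $|F^{[N]}-\m|\le C_s\e\m^s$. The right side is at most $\m$ unless $\m^{1-s}\le C_s\e$. In that case
\[
\m^s\ls\e^{(s-1/2)/(1-s)}e^{-\beta_1p^0}.
\]
Taking $s$ close to $1$ gives the last claim.
\end{proof}

\begin{lemma}\label{nondeg}
The function $\mathfrak s$ in \eqref{sb} is real analytic on $(0,\infty)$ and positive for small $\beta$.
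\end{lemma}

\begin{proof}
By \eqref{forms}, the operator $\m^{-1/2}\li_e\m^{1/2}:H^1\to H^{-1}$ is holomorphic in $\re\beta>0$. For real $\beta$ it is invertible on the space of radial multiples of $p_1p_2$. This gives analyticity.

To let $\beta\to0$, rescale $p$ by $\beta$. Put
\[
p_\beta^0=\sqrt{\beta^2+|p|^2},\qquad\m_\beta=e^{-p^0_\beta},\qquad\Phi_\beta=\Phi(p/\beta,q/\beta).
\]
Let $\mathcal H$ be the space of radial multiples of $p_1p_2$ in $H^1(e^{-|p|}\mathrm dp)$. On $\mathcal H$ define
\[
\mathsf a_\beta(u,v)=\iint\Phi_\beta\nabla u(p)\cdot\big(\nabla v(p)-\nabla v(q)\big)\,\m_\beta(p)\m_\beta(q)\ud p\ud q ,
\]
and let $u_\beta\in\mathcal H$ solve
\[
\mathsf a_\beta(u_\beta,v)=\int\frac{p_1p_2}{p^0_\beta}\,\m_\beta v\ud p\qquad\text{for all }v\in\mathcal H .
\]
Then $\mathfrak s(\beta)$ is a positive multiple of
\begin{align}\label{last}
\int\frac{p_1p_2}{|p|^2p^0_\beta}\,\m_\beta u_\beta\ud p .
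\end{align}
By Lemma \ref{ker}, $|\Phi_\beta|\ls1+q^0/|p-q|$ for $\beta\le1$, and $\int\Phi_\beta\m_\beta\ud q$ is bounded and elliptic uniformly in $\beta$. Almost everywhere, with $\bar p=p/|p|$,
\[
\Phi_\beta\to\Phi_0=(1-\bar p\cdot\bar q)I+\bar p\otimes\bar q+\bar q\otimes\bar p .
\]
So the nonlocal part of $\mathsf a_\beta$ converges in Hilbert-Schmidt norm.

Its limit vanishes on $\mathcal H$. Indeed, for $u\in\mathcal H$ we have $\int\nabla u\,e^{-|p|}=0$, and the matrix $\mathsf M_u=\int\bar p\otimes\nabla u\,e^{-|p|}$ is symmetric and traceless. Therefore
\[
\iint\Phi_0\nabla u(p)\cdot\nabla v(q)\,e^{-|p|-|q|}=-\mathsf M_u:\mathsf M_v+\mathsf M_u:\mathsf M_v^{\mathsf T}+\tr\mathsf M_u\tr\mathsf M_v=0 .
\]
Elements of $\mathcal H$ have mean zero. By Poincar\'e's inequality for $e^{-|p|}\mathrm dp$, the forms $\mathsf a_\beta$ are thus uniformly coercive for small $\beta$.

Since $\int\Phi_0e^{-|q|}\ud q=8\pi I$, the functions $u_\beta$ converge weakly to the solution of
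\[
-8\pi\nabla\cdot(e^{-|p|}\nabla u)=e^{-|p|}p_1p_2/|p| ,
\]
which is $u=p_1p_2/(16\pi)$. The kernel in \eqref{last} is dominated by $|p|^{-1}e^{-|p|}$, so it converges strongly in the dual of $\mathcal H$. Hence \eqref{last} has a positive limit.
\end{proof}

\end{document}
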